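\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb{R})}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Simplicity for Teichm\"uller curves]{A direct proof of the simplicity criterion for the Lyapunov exponents of Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
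This note gives a short, self-contained proof of the criterion of A.~Eskin and C.~Matheus for the simplicity of the Lyapunov spectrum of the Kontsevich-Zorich cocycle over a Teichm\"uller curve. The three cases of the criterion are treated by one argument, which uses neither a random walk nor any theorem on random matrix products. Its main step is a count of the atoms of a probability measure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s.introduction}

The Lyapunov exponents of the Kontsevich-Zorich cocycle govern the deviations of ergodic averages of translation flows and interval exchange maps (see \cite{Fo}, \cite{Zo}), and the description is sharpest when they are \emph{simple}. A.~Avila and M.~Viana \cite{AV} proved simplicity for the Masur-Veech measures, and C.~Matheus, M.~M\"oller and J.-C.~Yoccoz \cite{MMY} gave a criterion for square-tiled surfaces. Both works rely on a symbolic model of the Teichm\"uller flow. A.~Eskin and C.~Matheus \cite{EM} then showed that, over an arbitrary Teichm\"uller curve, simplicity can be read from the action of the affine group on homology (Theorem~\ref{t.main} below).

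Their proof is a reduction to random matrix products. A theorem of H.~Furstenberg \cite{Fu71} provides a random walk on the Veech group whose Poisson boundary is the circle with its Lebesgue measure. Sublinear tracking and an estimate of G.~Forni \cite{Fo} compare the exponents of the walk with those of the flow. The three cases of the criterion are then quoted from Y.~Guivarc'h and A.~Raugi \cite{GR}, from I.~Goldsheid and G.~Margulis \cite{GM}, and from \cite{AV}. A second route is due to U.~Bader and A.~Furman \cite{BF1,BF2}. They prove simplicity for Zariski dense representations over a large class of dynamical systems, by means of relative metric ergodicity and algebraic representations of ergodic actions.

The purpose of this note is to prove the whole criterion from textbook results: the Cartan decomposition, the Markov-Kakutani fixed point theorem, Fatou's theorem on bounded harmonic functions, and Birkhoff's theorem. Oseledets' theorem serves only to define the exponents.

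We work on the hyperbolic plane itself, so there is nothing to discretize and no pair of spectra to compare. We also shorten the argument that lies behind the quoted theorems. That argument first shows that a stationary measure gives no mass to hyperplanes, and deduces that its limit measures are Dirac masses. We need neither fact. We observe instead that, if the normalized matrices of the cocycle had a limit of rank at least two, then a certain probability measure would have infinitely many atoms of mass at least $c$, for a fixed $c>0$. Recurrence then turns ``rank one'' into a gap between exponents.

The note is arranged as follows. Section~\ref{s.statement} states the criterion and reduces it to two propositions. The first one, which contains all of the dynamics, is proved in Section~\ref{s.gap}. The second one is linear algebra and is proved in Section~\ref{s.algebra}.

\begin{remark}
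Several ideas below are borrowed. Boundary maps and singular limits of matrices go back to Furstenberg (see \cite{Fu63} and \cite[\S4.3]{Zi}). Inserting an arbitrary group element in front of the measure, as in \eqref{e.Fatou}, is the device of \cite{GR}. Replacing martingales by boundary values on the circle is in the spirit of \cite{BF1}, and harmonic measures on flat projective bundles are used to study exponents in \cite{DD}. The last step of \S\ref{ss.end} is a subadditive form of a lemma of H.~Kesten \cite{Ke} (compare \cite{BP}). Hyperplane sections of isotropic Grassmannians and the argument of \S\ref{ss.c} come from \cite{AV}. The argument of \S\ref{ss.b} is the known minimal rank proof of a theorem of \cite{GM} (see \cite{BQ}). What we believe to be new is the count of atoms in Lemma~\ref{l.atoms}, and the resulting direct proof of all three cases.
\end{remark}

\section{Lyapunov exponents of Teichm\"uller curves}\label{s.statement}

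\subsection{The Kontsevich-Zorich cocycle over a Teichm\"uller curve}\label{ss.setting}
Background for this subsection can be found in \cite{Zo} and \cite[\S2]{EM}.

Let $(M,\omega)$ be a Veech surface without non-trivial automorphisms. Its Veech group $\Gamma$ is a lattice in $G=\SL$. It is isomorphic to the affine group of $(M,\omega)$, so it acts on $H_1(M,\R)$ and preserves the intersection form $\Omega$. Let $H\subset H_1(M,\R)$ be an invariant symplectic subspace of dimension $2d$, for instance one of the isotypical blocks considered in \cite{EM}. We write $\rho:\Gamma\to\Sp(H)$ for the action and $\cG=\rho(\Gamma)$ for its image.

The map $h\cdot(M,\omega)\mapsto\Gamma h^{-1}$ identifies the Teichm\"uller curve with $\Gamma\backslash G$. The Teichm\"uller flow becomes right multiplication by $a_t=\diag(e^{-t},e^t)$, and the Kontsevich-Zorich cocycle on the block $H$ becomes the map $(g,v)\mapsto(ga_t,v)$ of $\Gamma\backslash(G\times H)$. Fix a Borel fundamental domain $D\subset G$. For $g\in D$ and $n\geq0$, define $\gamma_n(g)\in\Gamma$ by $ga_n\in\gamma_n(g)D$, and put
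$$\tau^n(g)=\gamma_n(g)^{-1}ga_n,\qquad C_n(g)=\rho(\gamma_n(g))^{-1}.$$
The map $\tau$ preserves the finite Haar measure of $D$, and $C_{n+m}(g)=C_m(\tau^ng)\,C_n(g)$.

Let $\lambda_1\geq\dots\geq\lambda_{2d}$ be the Lyapunov exponents on $H$, so that $\lambda_{2d+1-j}=-\lambda_j$. They are the growth rates of the singular values of $C_n(g)$ for the Hodge norms. Over a relatively compact set $K\subset D$, these norms are uniformly equivalent to a fixed Euclidean norm on $H$. Denoting by $\sigma_1\geq\dots\geq\sigma_{2d}$ the singular values for the latter, we have, for almost every $g\in D$,
\begin{equation}\label{e.exponents}
\frac1n\log\sigma_j(C_n(g))\to\lambda_j\qquad\text{as $n\to\infty$ with $\tau^ng\in K$.}
\end{equation}
We will use nothing else about the Hodge norm.

\subsection{The simplicity criterion}
We recall the terminology of \cite{EM}. The group $\cG$
\begin{itemize}
\item is \emph{strongly irreducible} if no finite non-empty family of non-zero proper subspaces of $H$ is $\cG$-invariant;
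\item has the \emph{contraction property} if every probability measure on $\PP(H)$ that vanishes on proper projective subspaces has a Dirac mass in the closure of its $\cG$-orbit;
\item is \emph{pinching and twisting} if it contains a matrix $A$ with real eigenvalues of distinct moduli, and a matrix $B$ such that $B(F)\cap F'=\{0\}$ for all $1\leq k\leq d$, all $A$-invariant isotropic $F$ of dimension $k$ and all $A$-invariant coisotropic $F'$ of dimension $2d-k$.
\end{itemize}

\begin{theorem}[Eskin-Matheus]\label{t.main}
In the above setting:
\begin{itemize}
\item[(a)] if $\cG$ is strongly irreducible and has the contraction property, then $\lambda_1>\lambda_2$;
\item[(b)] if $\cG$ is Zariski dense in $\Sp(H)$, then $\lambda_1>\dots>\lambda_{2d}$;
\item[(c)] if $\cG$ is pinching and twisting, then $\lambda_1>\dots>\lambda_{2d}$.
\end{itemize}
\end{theorem}

To treat the three items together, fix $1\leq k\leq d$ and let $W=\bigwedge^kH$. We write $\hat s=\wedge^ks$ for $s\in\Sp(H)$, and $\hat\gamma=\wedge^k\rho(\gamma)$ for $\gamma\in\Gamma$. The formula
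$$\Omega(x_1\wedge\dots\wedge x_k,\ y_1\wedge\dots\wedge y_k)=\det\big(\Omega(x_i,y_j)\big)$$
defines an $\Sp(H)$-invariant bilinear form on $W$. The isotropic $k$-planes of $H$, seen as lines in $W$, form a compact set $Z\subset\PP(W)$.

We say that $E,F\in Z$ are \emph{transverse} if $\Omega(E,F)\neq0$. This means that $E\cap F^\perp=\{0\}$ in $H$, where $F^\perp$ is the symplectic orthogonal of $F$. A hyperplane of $W$ is \emph{special} if it has the form $\{u:\Omega(u,F)=0\}$ with $F\in Z$. Finally, for a subgroup $\Lambda\subset\Sp(H)$, let $S(\Lambda)$ be the closure in $\End(W)$ of $\{t\hat s:t\in\R,\ s\in\Lambda\}$. It is a semigroup. Consider the two conditions
\begin{itemize}
\item[$(P_k)$] $S(\cG)$ contains an operator of rank one;
\item[$(T_k)$] no $\cG$-orbit in $Z$ lies in a finite union of special hyperplanes.
\end{itemize}

\begin{proposition}\label{p.gap}
If $(P_k)$ and $(T_k)$ hold, then $\lambda_k>\lambda_{k+1}$.
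\end{proposition}

\begin{proposition}\label{p.algebra}
The hypothesis of \emph{(a)} implies $(P_1)$ and $(T_1)$. Each of the hypotheses of \emph{(b)} and \emph{(c)} implies $(P_k)$ and $(T_k)$ for all $1\leq k\leq d$.
\end{proposition}

Since the spectrum is symmetric, Theorem~\ref{t.main} follows from these two propositions.

\section{A gap between consecutive exponents}\label{s.gap}

In this section we prove Proposition~\ref{p.gap}.

\subsection{Limits of symplectic matrices}
Take a basis $e_1,\dots,e_{2d}$ of $H$ in which the only non-zero products are $\Omega(e_i,e_{2d+1-i})=-\Omega(e_{2d+1-i},e_i)=1$, $i\leq d$, and declare it orthonormal. Then $\langle x,y\rangle=\Omega(x,Jy)$ for an orthogonal symplectic matrix $J$. For the induced inner product on $W$ we get $\langle u,v\rangle=\Omega(u,\hat Jv)$. Hence $|\Omega(u,v)|\leq|u|\,|v|$, and the Euclidean orthogonal of any line in $Z$ is a special hyperplane.

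By the Cartan decomposition, every $s\in\Sp(H)$ can be written as $\kappa\,\diag(\sigma_1,\dots,\sigma_{2d})\,\kappa'$ with $\kappa,\kappa'$ orthogonal and symplectic and $\sigma_{2d+1-j}=\sigma_j^{-1}$. In particular, $s$ and $s^{-1}$ have the same singular values. The two largest diagonal entries of $\wedge^k\diag(\sigma_1,\dots,\sigma_{2d})$ correspond to the basis vectors
$$e=e_1\wedge\dots\wedge e_{k-1}\wedge e_k,\qquad e'=e_1\wedge\dots\wedge e_{k-1}\wedge e_{k+1}.$$
Thus $q(s):=\sigma_{k+1}(s)/\sigma_k(s)$ is the ratio of the second singular value of $\hat s$ to the first. Passing to limits, every non-zero $L\in S(\Sp(H))$ has the form
\begin{equation}\label{e.Cartan}
L=t\,\hat\kappa\,\Delta\,\hat\kappa',\qquad \Delta e=e,\quad\Delta e'=\theta e',
\end{equation}
where $t\neq0$, $\theta\in[0,1]$, and $\Delta$ is diagonal with all its other entries in $[0,\theta]$.

\begin{lemma}\label{l.limits}
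Let $L\in S(\Sp(H))$ be non-zero. Then $\ker L$ lies in a special hyperplane. If $L$ has rank one, then $\im L\in Z$. If $L$ has rank at least two, then $L^{-1}(\ell)$ lies in a special hyperplane for every line $\ell\subset W$.
\end{lemma}

\begin{proof}
Every non-zero vector $\alpha e+\beta e'=e_1\wedge\dots\wedge e_{k-1}\wedge(\alpha e_k+\beta e_{k+1})$ spans a line in $Z$, because $k\leq d$. By \eqref{e.Cartan},
$$\langle Lu,\hat\kappa(\alpha e+\beta e')\rangle=t\,\langle u,(\hat\kappa')^{-1}(\alpha e+\theta\beta e')\rangle .$$
The choice $(\alpha,\beta)=(1,0)$ gives the first claim. If $L$ has rank one, then $\im L=\R\hat\kappa e$. Otherwise $\theta>0$, and we choose $(\alpha,\beta)\neq(0,0)$ so that $\hat\kappa(\alpha e+\beta e')$ is orthogonal to $\ell$.
\end{proof}

Let $L\in\End(W)$ and let $\mu$ be a probability measure on $\PP(W)$. We denote by $L_*\mu$ the image under $L$ of the restriction of $\mu$ to $\PP(W)\setminus\PP(\ker L)$. Its mass may be less than $1$.

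\begin{lemma}\label{l.semicontinuity}
If $L_n\to L$, $(L_n)_*\mu\leq\mu_n$ and $\mu_n\to\nu$ weakly, then $L_*\mu\leq\nu$.
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be continuous on $\PP(W)$. Outside $\PP(\ker L)$ we have $\varphi\circ L_n\to\varphi\circ L$ pointwise. By Fatou's lemma, $\int\varphi\,dL_*\mu\leq\liminf\int\varphi\,d(L_n)_*\mu\leq\int\varphi\,d\nu$.
\end{proof}

\subsection{Boundary measures}
There is a measurable map $\xi\mapsto\nu_\xi$ from the circle $\partial\HH$ to $\Prob(Z)$ such that
$$\nu_{\gamma\xi}=\hat\gamma_*\nu_\xi\qquad\text{for all $\gamma\in\Gamma$ and Lebesgue almost all $\xi$.}$$
This is Furstenberg's boundary map, and we recall its construction. Consider the measurable maps $\psi:G\to\Prob(Z)$ with $\psi(\gamma g)=\hat\gamma_*\psi(g)$, modulo null sets. They form a convex weak-$*$ compact subset of the dual of $L^1(G,C(Z))$, which is non-empty since $\psi$ can be prescribed freely on $D$. Right translations act on it by continuous affine maps. The Markov-Kakutani theorem says that a commuting family of such maps has a common fixed point. Apply it to the upper triangular unipotent group, and then to the diagonal group acting on the resulting fixed set. We obtain a map $\psi$ invariant under all upper triangular matrices, that is, a function of $g\cdot\infty\in\partial\HH$.

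For $z\in\HH$, let $m_z$ be the harmonic measure on $\partial\HH$ seen from $z$. Put
$$\mu_z=\int\nu_\xi\,dm_z(\xi),\qquad\mu=\mu_i .$$
Since $m_{\gamma z}=\gamma_*m_z$, we have $\hat\gamma_*\mu=\mu_{\gamma i}$. The measures $m_z$ are mutually equivalent, hence so are the $\mu_z$. The support of $\mu$ is therefore a $\cG$-invariant subset of $Z$, and $(T_k)$ gives
\begin{equation}\label{e.support}
\mu\big(Z\setminus\PP(X)\big)>0\quad\text{for every finite union $X$ of special hyperplanes.}
\end{equation}

Fatou's theorem \cite[Chapter~I]{Ga} says that the Poisson integral of a bounded measurable function converges non-tangentially to that function at almost every boundary point. Apply it to $\xi\mapsto\int\varphi\,d\nu_\xi$ for $\varphi$ in a countable dense subset of $C(Z)$. We find that almost every $\xi$ is \emph{regular}, in the sense that $\mu_z\to\nu_\xi$ weakly as $z\to\xi$ non-tangentially.

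We say that a sequence $\gamma_n\in\Gamma$ tends to $\xi$ \emph{conically} if $\gamma_ni\to\xi$ within bounded distance of a geodesic ray. For fixed $\gamma$, the hyperbolic distance from $\gamma_n\gamma i$ to $\gamma_ni$ is constant, so $\gamma_n\gamma i\to\xi$ non-tangentially. If $\xi$ is regular, it follows that
\begin{equation}\label{e.Fatou}
(\hat\gamma_n\hat\gamma)_*\mu=\mu_{\gamma_n\gamma i}\longrightarrow\nu_\xi\qquad\text{for every $\gamma\in\Gamma$.}
\end{equation}

\subsection{Counting atoms}
Using $(P_k)$, fix $\pi\in S(\cG)$ of rank one. By Lemma~\ref{l.limits} and \eqref{e.support},
$$F_0:=\im\pi\in Z\qquad\text{and}\qquad c:=\mu\big(Z\setminus\PP(\ker\pi)\big)>0 .$$
Let $\cA_\xi\subset Z$ be the set of atoms of $\nu_\xi$ of mass at least $c$. It has at most $1/c$ elements.

\begin{lemma}\label{l.atoms}
Let $\gamma_n$ tend conically to a regular point $\xi$, and suppose that $\hat\gamma_n/\|\hat\gamma_n\|\to L$. Then $L$ has rank one and $\im L\in\cA_\xi$.
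\end{lemma}

\begin{proof}
By \eqref{e.Fatou} and Lemma~\ref{l.semicontinuity}, $(L\hat\gamma)_*\mu\leq\nu_\xi$ for every $\gamma\in\Gamma$. By Lemma~\ref{l.semicontinuity} again, $(Ls)_*\mu\leq\nu_\xi$ for every $s\in S(\cG)$. Take $s=\hat\gamma\pi$. If $\hat\gamma F_0\not\subset\ker L$, then $L\hat\gamma\pi$ has the same kernel as $\pi$, so $(L\hat\gamma\pi)_*\mu$ is a point mass of weight $c$ at $L\hat\gamma F_0$. Thus $L\hat\gamma F_0\in\cA_\xi$. This shows that the whole orbit of $F_0$ lies in
$$\ker L\ \cup\bigcup_{\ell\in\cA_\xi}L^{-1}(\ell).$$
If $L$ had rank at least two, Lemma~\ref{l.limits} would contradict $(T_k)$. So $L$ has rank one. By the same lemma and $(T_k)$, some $\hat\gamma F_0$ is not in $\ker L$, and then $\im L=L\hat\gamma F_0\in\cA_\xi$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{p.gap}}\label{ss.end}
The geodesic $t\mapsto ga_ti$ runs from $g^-=g\cdot\infty$ to $g^+=g\cdot0$. Equip $Y=D\times Z$ with the finite measure $d\nu_{g^-}(F)\,dg$. Since $(\tau g)^-=\gamma_1(g)^{-1}g^-$, this measure is preserved by the map
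$$(g,F)\mapsto(\tau g,\,C_1(g)F).$$

Let $Y_0$ be the set\footnote{It is measurable: the pairs $(\nu,F)$ such that $F$ fails to be transverse to some atom of $\nu$ of mass at least $c$ form a closed subset of $\Prob(Z)\times Z$.} of pairs $(g,F)\in Y$ such that $g^+$ is regular and $F$ is transverse to every element of $\cA_{g^+}$. This set has positive measure. Indeed, let $p(\eta,\xi)$ be the $\nu_\eta$-measure of the set of planes transverse to every element of $\cA_\xi$. By \eqref{e.support}, $\int p(\eta,\xi)\,dm_i(\eta)>0$ for every $\xi$. The map $g\mapsto(g^-,g^+)$ sends the Haar measure class to the class of $m_i\times m_i$, so $p(g^-,g^+)>0$ on a subset of $G$ of positive measure. As $p$ is $\Gamma$-invariant, the same holds in $D$. Fix a relatively compact Borel set $K\subset D$ such that $Y_0\cap(K\times Z)$ has positive measure.

For $s\in\Sp(H)$ and $F\in Z$ spanned by a unit vector $u\in W$, put
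$$\Phi(s,F)=\frac{\|\wedge^{k-1}s\|\,\|\wedge^{k+1}s\|}{|\hat su|^2}=q(s)\,\frac{\|\hat s\|^2}{|\hat su|^2}.$$
These two expressions show, respectively, that
\begin{equation}\label{e.Phi}
\Phi(s's,F)\leq\Phi(s',sF)\,\Phi(s,F)\qquad\text{and}\qquad q(s)\leq\Phi(s,F).
\end{equation}

We claim that, for every $(g,F)\in Y_0$,
\begin{equation}\label{e.claim}
\Phi(C_n(g),F)\to0\qquad\text{as $n\to\infty$ with $\tau^ng\in K$.}
\end{equation}
Write $\gamma_n=\gamma_n(g)$ and $C_n=C_n(g)$. At such times, the distance from $\gamma_ni$ to $ga_ni$ is bounded, so $\gamma_n\to g^+$ conically. It suffices to consider a subsequence along which $\hat\gamma_n/\|\hat\gamma_n\|$ has a limit $L$. By Lemma~\ref{l.atoms}, $L$ has rank one, so $q(C_n)=q(\rho(\gamma_n))\to0$. Moreover $\im L\in\cA_{g^+}$ is transverse to $F$. For any unit vector $v\notin\ker L$, we thus have
$$\frac{|\hat C_nu|}{\|\hat C_n\|}\geq\frac{|\Omega(\hat\gamma_n^{-1}u,v)|}{\|\hat\gamma_n\|}=\frac{|\Omega(u,\hat\gamma_nv)|}{\|\hat\gamma_n\|}\longrightarrow|\Omega(u,Lv)|>0 .$$
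This proves \eqref{e.claim}.

Consequently, for some $N\geq1$, the set
$$Y_N=\big\{(g,F)\in K\times Z:\ \Phi(C_n(g),F)\leq\tfrac12\text{ whenever $n\geq N$ and $\tau^ng\in K$}\big\}$$
has positive measure. By Birkhoff's theorem, almost every point of $Y_N$ returns to $Y_N$ with positive frequency. Take such a point $(g,F)$, with frequency $\beta>0$, for which \eqref{e.exponents} holds. Let $n_0=0$, and let $n_j$ be the time of its $(jN)$-th return. Then $n_{j+1}-n_j\geq N$ and $n_j/j\to N/\beta$. Cutting the orbit at these times and using \eqref{e.Phi}, we get
$$q(C_{n_j}(g))\leq\Phi(C_{n_j}(g),F)\leq2^{-j}.$$
By \eqref{e.exponents}, $\lambda_k-\lambda_{k+1}\geq(\beta/N)\log2>0$. \qed

\section{The three cases of the criterion}\label{s.algebra}

It remains to prove Proposition~\ref{p.algebra}. Note that $(T_k)$ can be restated as follows: given $F,F_1,\dots,F_m\in Z$, some $s\in\cG$ makes $sF$ transverse to all of the $F_j$.

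\subsection{Contraction and strong irreducibility}
Here $k=1$ and $W=H$. Let $\mu_0$ be the rotation invariant probability measure on $\PP(H)$, and choose $s_n\in\cG$ with $(s_n)_*\mu_0\to\delta_\ell$. If $L$ is a limit point of $s_n/\|s_n\|$, then $L_*\mu_0\leq\delta_\ell$ by Lemma~\ref{l.semicontinuity}. So $L$ maps almost every vector into $\ell$, and has rank one. This is $(P_1)$.

Suppose that the orbit of a line lies in a finite union $X$ of hyperplanes. The invariant set $\bigcap_{s\in\cG}sX$ contains that line. By the descending chain condition for algebraic sets, it is a finite intersection, hence a finite union of proper subspaces. The maximal ones among these are permuted by $\cG$, against strong irreducibility. This proves $(T_1)$.

\subsection{Zariski density}\label{ss.b}
Let $F,F_1,\dots,F_m\in Z$ be spanned by $u,u_1,\dots,u_m$. The group $\Sp(H)$ is transitive on $Z$, and $JF_j$ is transverse to $F_j$. So none of the polynomial functions $s\mapsto\Omega(\hat su,u_j)$ vanishes identically on $\Sp(H)$. Neither does their product, since $\Sp(H)$ is a connected analytic manifold. By Zariski density, the product is non-zero at some $s\in\cG$. This is $(T_k)$.

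To prove $(P_k)$, let $\pi\in S(\cG)$ be a non-zero element of least rank $r$, and let $U=\im\pi$. For $s\in\End(W)$, put $s_U=(\pi s)|_U\in\End(U)$. Since $s_Us'_U=(s\pi s')_U$, the closure $\Sigma$ of $\{s_U:s\in S(\cG)\}$ is a semigroup, and it is stable under scalars. If $x\in\Sigma$, then $x\pi$ belongs to $S(\cG)$ and has the same rank as $x$. So $x$ is zero or invertible.

By compactness, $|\det|$ is then bounded away from zero on the unit sphere of $\Sigma$. Hence $\{x\in\Sigma:|\det x|=1\}$ is a compact subsemigroup of $\operatorname{GL}(U)$. If non-empty, it is a compact group, so in any case it preserves an inner product on $U$. For this inner product,
\begin{equation}\label{e.conformal}
s_U^*\,s_U\ \text{ is a scalar}
\end{equation}
for every $s\in S(\cG)$. Condition \eqref{e.conformal} is given by homogeneous polynomial equations in $s$. By Zariski density, it holds for every $s\in S(\Sp(H))$.

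Write $\pi=t\hat\kappa\Delta\hat\kappa'$ as in \eqref{e.Cartan}, and let $\Pi$ be the orthogonal projection onto $\R e$. It belongs to $S(\Sp(H))$, as a limit of normalized diagonal matrices. For $s=(\hat\kappa')^{-1}\Pi\hat\kappa^{-1}$, the operator $\pi s\pi=t^2\hat\kappa\Pi\hat\kappa'$ has rank one. So $s_U$ has rank one and satisfies \eqref{e.conformal}, which forces $r=1$.

\subsection{Pinching and twisting}\label{ss.c}
The operator $\hat A$ is diagonalizable, and it has a single eigenvalue $\alpha$ of largest modulus, which is simple. So $\alpha^{-n}\hat A^n$ converges to an operator of rank one. This is $(P_k)$.

Order an eigenbasis of $A$ by decreasing modulus of the eigenvalues. Any $F\in Z$ has a basis whose vectors have their first non-zero coordinates in distinct positions. Therefore $A^nF$ converges to the span $F^\infty$ of the corresponding eigenvectors, and $F^\infty\in Z$ because $Z$ is closed. In the same way, given $F_1,\dots,F_m\in Z$, each $A^{-n}F_j$ converges to an $A$-invariant plane $F_j^\infty\in Z$. The space $(F_j^\infty)^\perp$ is $A$-invariant and coisotropic of dimension $2d-k$, so $BF^\infty$ is transverse to $F_j^\infty$. Transversality is an open condition. For large $n$, the plane $BA^nF$ is thus transverse to every $A^{-n}F_j$, that is, $A^nBA^nF$ is transverse to every $F_j$. This is $(T_k)$.

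Proposition~\ref{p.algebra}, and with it Theorem~\ref{t.main}, is now proved. \qed

\begin{remark}
We only used that $\Gamma$ is a lattice in $\SL$, that $\rho$ is symplectic, and that the exponents satisfy \eqref{e.exponents}. The criterion therefore holds for any flat symplectic bundle over a hyperbolic surface of finite area, equipped with a continuous norm for which Oseledets' theorem applies. In particular, the application to the mirror quintic family in \cite[\S4]{EM} needs no separate estimate on the period map to compare the flow with a random walk.
\end{remark}

\end{document}
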